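\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,boxedminipage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\OLE}{\mathsf{OLE}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Span}{\mathsf{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Network Oblivious Transfer in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oblivious transfer (OT) makes secure computation possible even when most parties are corrupt. In a large network, however, only some pairs of parties have an OT channel, and only some pairs can communicate directly. Kumaresan, Raghuraman and Sealfon (CRYPTO 2016) determined which graphs of OT channels allow two given parties to obtain OT against $t$ semi-honest corruptions. Narayanan and Prabhakaran (TCC 2018) did the same for graphs of secure channels. For general $t$, the protocols of both works take exponential time, and the existence of efficient protocols remained open.

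We settle this question in a model that contains both settings. In every network of secure channels and OT channels, and for every $t$, \emph{two parties who can obtain OT at all can obtain it in polynomial time}. Security is information-theoretic. Under the same graph condition, we also obtain security with abort against a \emph{malicious} adversary. When the condition holds for all pairs, we give an explicit, perfectly private protocol for arithmetic circuits that spends two oblivious linear evaluations per OT edge on each multiplication gate.

The protocols rest on an assignment of \emph{separating vectors} to the parties, a single linear secret sharing scheme that handles all of the exponentially many coalitions at once. We construct it from a linear representation of the vertex-disjoint paths in the network.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}
In \emph{secure multiparty computation}, $n$ parties evaluate a function of their private inputs so that no coalition of $t$ parties learns more than its own outputs. If every two parties have a secure channel and $t<n/2$, every function can be computed with information-theoretic security against a semi-honest adversary \cite{BGW88,CCD88}. Without an honest majority this is impossible \cite{CK91}, and a stronger resource is needed. The standard one is \emph{oblivious transfer} (OT): a sender holds two bits, a receiver learns the one of its choice, and neither learns anything else. If every two parties have an OT channel, any number of corruptions can be tolerated \cite{GMW87,Kil88,IPS08}.

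Both classical results assume a complete network. This is a heavy assumption for OT channels, each of which needs its own physical link or its own preprocessing. Harnik, Ishai and Kushilevitz \cite{HIK07} therefore asked how many OT channels are needed. The basic task is to let two parties $A$ and $B$, who have no OT channel, obtain one with the help of the rest of the network.

The networks in which this is possible are well understood. Kumaresan, Raghuraman and Sealfon \cite{KRS16} considered a complete graph of secure channels and an arbitrary graph of OT channels. They showed, for example, that all pairs can obtain OT if and only if every two disjoint sets of $n-t$ parties are joined by an OT channel. Narayanan and Prabhakaran \cite{NP18} gave a characterization for an arbitrary graph of secure channels with no OT channels. The protocols behind these characterizations enumerate sets of parties, and for general $t$ they take exponential time. This leaves the following question open in both models:
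\begin{quote}
\begin{center}
\emph{If two parties in a network can obtain oblivious transfer against $t$ corruptions, can they obtain it in \textbf{polynomial time}?}
\end{center}
\end{quote}
We show that they can, with no loss in the threshold and no further assumption on the network.

\paragraph{The Setting.}
A \emph{network} is a connected graph $G=(V,E)$ of secure channels on $n$ parties, together with a set $F\subseteq E$ of edges that also provide OT. The model of \cite{KRS16} is the case of a complete $G$, and that of \cite{NP18} is the case $F=\emptyset$. The network is known to everyone. The adversary is static and computationally unbounded, and it corrupts at most $t$ parties, where $1\le t\le n-1$.

\subsection{Our Results}
For $X\subseteq V$, let $\Gamma_F[X]$ consist of $X$ and all parties joined to $X$ by an edge of $F$. Fix two parties $A\neq B$. If one of them is corrupt, the other can rely only on the parties it reaches by honest paths. These sets form the families
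\begin{align*}
\cX&=\{\text{the component of $A$ in } G\setminus Z \;:\; |Z|\le t,\ B\in Z,\ A\notin Z\},\\
\cY&=\{\text{the component of $B$ in } G\setminus Z \;:\; |Z|\le t,\ A\in Z,\ B\notin Z\}.
\end{align*}
The next definition combines the conditions of \cite{KRS16} and \cite{NP18}.

\begin{definition}[Feasibility]\label{def:feasible}
The pair $A,B$ is \emph{$t$-feasible} if:
\begin{enumerate}
\item[(F1)] no set of at most $t$ parties other than $A,B$ separates $A$ from $B$ in $G$, and
\item[(F2)] $\Gamma_F[X]\cap Y\ne\emptyset$ for every $X\in\cX$ and $Y\in\cY$.
\end{enumerate}
The network is $t$-feasible if all of its pairs are.
\end{definition}

\begin{theorem}[Efficient Network OT]\label{thm:main}
Let $A,B$ be a $t$-feasible pair and let $\kappa\ge1$. Then OT from $A$ to $B$ can be realized in time $\poly(n,\kappa)$ and with error $2^{-\kappa}$:
\begin{enumerate}
\item against $t$ semi-honest parties, and
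\item with abort, against $t$ malicious parties.
\end{enumerate}
The protocols are uniform and need no setup. Given a public advice string of $\poly(n)$ bits that depends only on the network, the pair and $t$, the first protocol is perfectly secure.

Conversely, a pair that is not $t$-feasible has no statistically secure OT protocol against $t$ semi-honest parties, whatever its running time.
\end{theorem}

The converse follows the earlier lower bounds. The new parts are the running time and the malicious security under the same condition. Both come from the following structure.

\begin{definition}[Separating Vectors]\label{def:sep}
Let $\tau$ and $(g_u)_{u\in V}$ be vectors in $\FF^t$, with $g_B=\tau$. They are
\begin{itemize}
\item \emph{spanning} if $\tau\in\Span\{g_u: u\in\Gamma_F[X]\}$ for every $X\in\cX$, and
\item \emph{hiding} if $\tau\notin\Span\{g_u: u\notin Y\}$ for every $Y\in\cY$.
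\end{itemize}
They are \emph{separating} if they are both spanning and hiding.
\end{definition}

\begin{theorem}[Separating Vectors]\label{thm:sep}
There is a deterministic $\poly(n,\kappa)$-time algorithm that takes a network, a $t$-feasible pair and a seed of $\poly(n,\kappa)$ bits, and outputs vectors over a binary field $\FF$ with $|\FF|\ge 2^{\kappa}$. The field does not depend on the seed. The vectors are hiding for every seed, and spanning for all but a $2^{-\kappa}$ fraction of the seeds.
\end{theorem}

When the whole network is feasible, there is no need to work pair by pair or to use a seed. Recall that in an \emph{oblivious linear evaluation} (OLE), the arithmetic form of OT, the sender holds $a,r\in\FF$, the receiver holds $b\in\FF$, and the receiver learns $ab+r$.

\begin{theorem}[General Computation]\label{thm:all}
Let the network be $t$-feasible and let $\FF$ be a finite field with $|\FF|>n$. Every arithmetic circuit over $\FF$ has an explicit polynomial-time protocol that uses OLE on the edges of $F$ and is perfectly secure against $t$ semi-honest parties. A multiplication gate costs two OLE calls on each edge of $F$, and $O(n|E|)$ field elements of communication.
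\end{theorem}

For a complete $G$, this one protocol covers the honest-majority setting of \cite{BGW88,CCD88}, where $F=\emptyset$, the setting of \cite{GMW87}, where $F=E$, and every feasible OT graph in between.

Our malicious security is with abort, and the adversary may cause an abort even if $A$ and $B$ are both honest. We do not address guaranteed output delivery, which needs a stronger condition on the network (see \cite{NP18}).

\subsection{Applications}
OT is complete for secure computation, so Theorem~\ref{thm:main} extends to any group of parties that uses the others as helpers.

\begin{corollary}\label{cor:subset}
Let $K\subseteq V$. The parties of $K$ can evaluate every Boolean circuit on their inputs with statistical security against $t$ semi-honest parties if and only if every pair in $K$ is $t$-feasible. In that case they can do so in time polynomial in $n$, $\kappa$ and the circuit size. The same holds, with selective abort, against $t$ malicious parties.
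\end{corollary}

Our results also show that efficiency does not increase the number of OT channels that must be installed. Together with the standard counting bounds for dispersers \cite{RT00}, this determines that number up to a constant factor.

\begin{corollary}\label{cor:count}
Let $G$ be complete and let $h=n-t\le n/16$. The least number of OT channels that allows general computation against $t$ semi-honest parties is
\[
\Theta\Big(\min\Big\{n^2,\ \frac{n^2}{h}\log\frac nh\Big\}\Big),
\]
whether or not the protocols are required to run in polynomial time.
\end{corollary}

\subsection{Related Work}
\paragraph{Incomplete OT Graphs.}
For $t=(1-\varepsilon)n$ with constant $\varepsilon$, the work of \cite{HIK07} showed that $O(n)$ suitably placed OT channels are enough. In the same range, Bienstock and Yeo \cite{BY24} obtain a much lower amortized cost per gate than we do. These works are free to choose which pairs use OT. For a \emph{given} OT graph at its exact threshold, the protocols of \cite{KRS16} run in polynomial time when $t=n/2+O(1)$ or $t=n-O(1)$.

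\paragraph{Incomplete Communication Graphs.}
The characterization of \cite{NP18} holds for general adversary structures, and the cost of its general protocol grows with the size of the structure. For threshold adversaries, that work achieves polynomial time only in restricted ranges, such as constant $t$.

\paragraph{Tools from Earlier Work.}
Separating vectors are a monotone span program \cite{KW93}. Multiplying secrets by pairing a span program with its dual is due to Cramer, Damg{\aa}rd and Maurer \cite{CDM00}, and it underlies OT and OLE combiners \cite{PW08,CDFR17,FR21}. Our core protocol follows this template. Letting the neighbors of a node jointly hold a value that is hidden from the node is a device used by Parter and Yogev \cite{PY19}. Our vectors adapt the linear representation of gammoids \cite{Mas72}, in the network coding form of \cite{CLL13}. For malicious security we use additive attacks \cite{GIPST14}, a check in the style of \cite{DPSZ12}, and the manipulation detection code of \cite{CDFPW08}.

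\paragraph{What Is Different Here.}
The span program template is efficient only if a \emph{small} program is available, whereas (F2) is a condition on exponentially many pairs of sets. We show that (F2) always yields a program with one row per party. The program depends only on $G$, $t$ and the pair. In particular, our protocols never test feasibility and never search the OT graph for any structure.

\section{Our Approach and Techniques}
\subsection{From Honest Sets to Linear Algebra}
Suppose that $A$ holds $a$, that $B$ holds $b$, and that we want additive shares of $ab$. Given separating vectors, $B$ picks a random $\beta$ with $\ip{\tau}{\beta}=b$ and gives each party $u$ the share $y_u=\ip{g_u}{\beta}$. Likewise, $A$ picks random coefficients $x_u$ with $\sum_u x_ug_u=a\tau$. Then $ab=\sum_u x_uy_u$.

If $u$ received both $x_u$ and $y_u$, it could multiply them locally, but the OT channels would be of no use. Instead, we split $x_u$ additively among $u$ and its neighbors in $F$. Each neighbor multiplies its piece by $y_u$ with one OLE. Now $x_u$ stays hidden as long as a single one of these parties received its piece privately.

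A share can be delivered privately when an honest path leads to its recipient. Thus, if $B$ is corrupt and $X$ is the honest component of $A$, the values $x_u$ with $u\in\Gamma_F[X]$ stay hidden. The spanning property says that they mask $a$. If $A$ is corrupt and $Y$ is the honest component of $B$, only the shares $y_u$ with $u\notin Y$ leak. The hiding property says that they reveal nothing about $b$.

\subsection{Constructing Separating Vectors}
We treat the two families asymmetrically. The sets $\Gamma_F[X]$ may be complicated, but the sets in $\cY$ are simply the sides of small vertex cuts in $G\setminus\{A\}$. By Menger's theorem, a set that meets all of them either contains $B$ or is reached from $B$ by $t$ disjoint paths. So it suffices to find vectors in $\FF^t$ such that the ends of any $t$ disjoint paths span the space, while the vectors behind a cut lie in the span of the cut. A random linear network code with source $B$ has both properties.

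Someone has to choose this code, and that party might be corrupt. We use two field extensions to make \emph{every} choice hiding. A bad choice can then harm only $A$, so $A$ chooses.

\section{Preliminaries}\label{sec:prelim}
We write $D$ for the diameter of $G$ and $q=|\FF|$. Random choices are uniform and independent unless stated otherwise.

\subsection{The Model}
\paragraph{Communication.}
Protocols are synchronous. An edge of $F$ provides ideal bit OT in both directions. A missing or malformed message is read as $0$. The \emph{view} of a set of parties consists of their inputs, their random tapes and everything they receive.

\paragraph{Security.}
We use the standard simulation-based definitions and the modular composition theorem \cite{Can00}. A protocol has \emph{error} $\varepsilon$ if the adversary's view, jointly with the honest outputs, is within statistical distance $\varepsilon$ of what a simulator produces with the ideal functionality. In OT or OLE \emph{with abort}, the simulator may also replace the receiver's output by $\bot$. None of our simulators rewinds the adversary.

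\paragraph{OT and OLE.}
OLE over a binary field reduces to $\poly(\log q)$ bit OTs with perfect semi-honest security \cite{Gil99}. It reduces to $\poly(\log q,\kappa)$ bit OTs with error $2^{-\kappa}$ against a malicious party \cite{Kil88,IPS08}. An abort by a corrupt sender can be read as the input $(0,0)$. We therefore describe our protocols with ideal OLE on the edges of $F$.

Conversely, one OLE over a binary field gives one OT. Fix a $\mathrm{GF}(2)$-linear map $\phi:\FF\to\mathrm{GF}(2)$ with $\phi(1)=1$. A sender with bits $m_0,m_1$ inputs $a=m_0+m_1$ and a random $r$ with $\phi(r)=m_0$. The receiver inputs its choice bit and applies $\phi$ to the result. A corrupt receiver that inputs $b\in\FF$ gets a random element of $\phi^{-1}(m_{\phi(b)})$. A corrupt sender that inputs $(a,r)$ effectively inputs $(\phi(r),\phi(a+r))$. So the reduction is perfectly secure.

\subsection{Private Sums}
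In a \emph{sum with receiver $v$}, every party $u$ holds $m_u\in\FF$, and $v$ should learn $\sum_um_u$. We use the edge pads of Chaum \cite{Cha88}. On each edge of $G$, a designated endpoint sends a random pad to the other. Party $u$ lets $\widetilde m_u$ be $m_u$, plus the pads it sent, minus the pads it received. The values $\widetilde m_u$ are then added up along a fixed BFS tree rooted at $v$. This takes $O(D)$ rounds and $O(|E|)$ field elements.

\begin{lemma}\label{lem:sum}
Suppose that the set $H$ of honest parties is connected in $G$. A batch of sums, run in parallel against a malicious adversary, is perfectly simulated by the following process. For each sum with a corrupt receiver, the adversary learns $\sum_{u\in H}m_u$. For each sum with an honest receiver, it then chooses $e\in\FF$, and the receiver obtains $\sum_{u\in H}m_u+e$.
\end{lemma}
\begin{proof}
Different sums use independent pads, so it is enough to simulate the values $\widetilde m_u$ of one sum. Let $p$ be the signed total of the pads on the edges leaving $H$, which the adversary knows. Since $H$ is connected, the pads inside $H$ add a random zero-sum vector to $(\widetilde m_u)_{u\in H}$. Hence these values are random subject to having sum $\sum_{u\in H}m_u+p$.

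If $v\notin H$, the simulator can sample them. If $v\in H$, the values with $u\in H\setminus\{v\}$ are independent and random, and they suffice to produce all honest messages. The output of $v$ is then $\sum_{u\in H}m_u+e$, where $e$ is $p-\sum_{u\in H\setminus\{v\}}\widetilde m_u$ plus the messages from the children of $v$. The simulator knows all these terms.
\end{proof}

To \emph{send $m$ privately} to $v$, a party inputs $m$ to a sum with receiver $v$ in which all other inputs are $0$. If the sender and $v$ are both in $H$, the adversary learns nothing and can only add an offset to $m$.

\section{Separating Vectors}\label{sec:sep}
In this section we prove Theorem~\ref{thm:sep}. Let $U=V\setminus\{A,B\}$, and let $U_B\subseteq U$ be the set of neighbors of $B$ in $U$.

\paragraph{The Construction.}
Let $\KK_0=\mathrm{GF}(2^\ell)$ with $\ell=n+\lceil 2\log_2 n\rceil+\kappa$. Let $\KK_1=\KK_0(\theta)$, where $\theta$ has degree $n$ over $\KK_0$. Let $\FF=\KK_1(\eta)$, where $\eta$ has degree $t$ over $\KK_1$. These fields can be constructed in deterministic polynomial time \cite{Sho90}.

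The seed consists of matrices $M\in\KK_0^{U\times U}$ and $R\in\KK_0^{U\times t}$. We require $M_{uw}=0$ unless $uw\in E$, and that the row $R_u$ is zero unless $u\in U_B$. The other entries are free. Set
\[
\tau=(1,\eta,\ldots,\eta^{t-1}),\qquad g_B=\tau,\qquad g_A=0,
\]
and define $g_u\in\KK_1^t$ for $u\in U$ by the linear system
\begin{equation}\label{eq:code}
g_u=R_u+\theta\sum_{w\in U}M_{uw}\,g_w .
\end{equation}
The case $W=U$ of the next claim shows that the system has a unique solution.

\begin{claim}\label{cl:inv}
For every seed and every $W\subseteq U$, the matrix $I-\theta M_{W,W}$ is invertible.
\end{claim}
\begin{proof}
Its determinant is a polynomial in $\theta$ over $\KK_0$, with constant term $1$ and degree at most $|W|<n$. No such polynomial vanishes at $\theta$.
\end{proof}

\paragraph{Hiding.}
This property does not use feasibility or randomness.

\begin{claim}
For every seed, the vectors are hiding.
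\end{claim}
\begin{proof}
Let $Y$ be the component of $B$ in $G\setminus(\{A\}\cup C)$, where $C\subseteq U$ and $|C|\le t-1$. Let $W=U\setminus(Y\cup C)$, so that $V\setminus Y=\{A\}\cup C\cup W$. No party of $W$ has a neighbor in $Y$, and $B\in Y$. Writing $g_W$ and $g_C$ for the matrices with the corresponding rows, (\ref{eq:code}) gives
\[
(I-\theta M_{W,W})\,g_W=\theta M_{W,C}\,g_C .
\]
By Claim~\ref{cl:inv}, the rows of $g_W$ are combinations of the rows of $g_C$. Since $|C|<t$, some nonzero $\psi\in\KK_1^t$ is orthogonal to the rows of $g_C$. It is then orthogonal to every $g_u$ with $u\notin Y$. On the other hand, $\ip{\tau}{\psi}=\sum_i\psi_i\eta^{i-1}\neq0$, because $\eta$ has degree $t$ over $\KK_1$.
\end{proof}

\paragraph{Spanning.}
Call a set $S\subseteq U$ of size $t$ \emph{linked} if $G[U]$ contains $t$ vertex-disjoint paths from $U_B$ to $S$. A path may consist of a single vertex.

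\begin{claim}\label{cl:menger}
For every $X\in\cX$, the set $\Gamma_F[X]$ contains $B$ or contains a linked set.
\end{claim}
\begin{proof}
Suppose that it contains neither. By Menger's theorem, some $C\subseteq U$ with $|C|\le t-1$ meets every path in $G[U]$ from $U_B$ to $\Gamma_F[X]\cap U$. Let $Y\in\cY$ be the component of $B$ in $G\setminus(\{A\}\cup C)$. Every party of $Y\setminus\{B\}$ is reached from $U_B$ by a path in $G[U]$ that avoids $C$. Hence $Y\cap\Gamma_F[X]=\emptyset$, contrary to (F2).
\end{proof}

\begin{claim}\label{cl:basis}
For all but a $2^{-\kappa}$ fraction of the seeds, the vectors of every linked set form a basis of $\FF^t$.
\end{claim}
\begin{proof}
Fix a linked set $S$. The solution of (\ref{eq:code}) is $(I-\theta M)^{-1}R$. So the vectors of $S$ form a basis exactly when the rows of $\mathrm{adj}(I-\theta M)\,R$ indexed by $S$ have a nonzero determinant. This determinant is a polynomial over $\KK_1$ in the free entries of the seed, of degree at most $tn\le n^2$.

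The polynomial is not identically zero. Indeed, take $t$ disjoint paths from $U_B$ to $S$. Let $R_u$ be the $i$th unit vector if $u$ starts the $i$th path. Let $M_{uw}=1$ if $w$ immediately precedes $u$ on a path, and set all other entries to $0$. The last vertex of the $i$th path then gets the $i$th unit vector times a power of $\theta$.

By the Schwartz--Zippel lemma, the polynomial vanishes on at most an $n^2/2^\ell$ fraction of the seeds. A union bound over the at most $2^n$ sets $S$ completes the proof.
\end{proof}

Since $g_B=\tau$, Claims~\ref{cl:menger} and~\ref{cl:basis} show that all but a $2^{-\kappa}$ fraction of the seeds give spanning vectors. This proves Theorem~\ref{thm:sep}.

\section{Oblivious Transfer via Separating Vectors}\label{sec:ot}
We now prove the positive part of Theorem~\ref{thm:main}. The converse is proved in Appendix~\ref{app:nec}. By Section~\ref{sec:prelim}, it suffices to realize OLE from $A$ to $B$ over the field $\FF$ of Theorem~\ref{thm:sep}.

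\subsection{Our Framework}
Let $Z$ be the corrupt set. If $Z$ contains both $A$ and $B$, there is nothing to protect. Otherwise, by (F1), the honest members of $\{A,B\}$ lie in one component $H$ of $G\setminus Z$. The honest parties outside $H$ have no inputs or outputs. We hand them to the adversary, who can run their code for them. Thus we may assume that the honest set is exactly $H$, and Lemma~\ref{lem:sum} applies. There are three cases:
\begin{itemize}
\item $B$ is corrupt and $H\in\cX$;
\item $A$ is corrupt and $H\in\cY$;
\item $A,B\in H$.
\end{itemize}
From now on we replace every sum by the process of Lemma~\ref{lem:sum}. The core protocol $\Pi_1$ handles the first two cases. Protocol $\Pi_2$ adds privacy in the third case, and $\Pi_3$ adds protection against tampering.

\subsection{The Core Protocol}
Let $\cP$ be the set of ordered pairs $(w,u)$ with $w=u$ or $wu\in F$. The protocol is given in Figure~\ref{fig:core}. The constraint on $x$ in Step 2 can always be met, since $(B,B)\in\cP$ and $g_B=\tau$.

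\begin{figure}[!h]
\begin{boxedminipage}{\textwidth}
\vspace{1mm}\textbf{Protocol $\Pi_1$.} $A$ holds $a,r\in\FF$ and $B$ holds $b\in\FF$.
\begin{enumerate}
\item $A$ picks a random seed and sends it to $B$ in the clear along a shortest path. Each of the two computes the vectors of Theorem~\ref{thm:sep} from its copy.
\item $A$ picks a random $x\in\FF^{\cP}$ subject to $\sum_{(w,u)\in\cP}x_{wu}\,g_u=a\tau$, and sends each $x_{wu}$ privately to $w$.

$B$ picks a random $\beta\in\FF^t$ subject to $\ip{\tau}{\beta}=b$, and sends each $y_u=\ip{g_u}{\beta}$ privately to $u$.
\item For each $(w,u)\in\cP$, party $w$ picks a random $r_{wu}$, and $u$ obtains $z_{wu}=x_{wu}y_u+r_{wu}$. This is an OLE call if $w\ne u$, and a local computation otherwise.
\item The parties run a sum with receiver $B$. Party $v$ inputs $\sum_w z_{wv}-\sum_u r_{vu}$, and $A$ adds $r$ to its input. $B$ outputs the result.
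\end{enumerate}
\end{boxedminipage}
\caption{The core protocol.}\label{fig:core}
\end{figure}

\paragraph{Correctness.}
If all parties follow the protocol, $B$ outputs
\[
r+\sum_{(w,u)\in\cP}x_{wu}\ip{g_u}{\beta}=r+a\ip{\tau}{\beta}=ab+r .
\]

\paragraph{Complexity.}
The protocol makes $2|F|$ OLE calls and runs $O(n+|F|)$ sums, in $O(D)$ rounds. The local computation is linear algebra over $\FF$.

\paragraph{Security.}
We consider the first two cases.

\begin{lemma}\label{lem:core}
If exactly one of $A,B$ is corrupt, $\Pi_1$ realizes OLE against a malicious adversary with error $2^{-\kappa}$. The error is $0$ if a fixed seed with spanning vectors is used. If the adversary follows the protocol, the simulator submits the true input of the corrupt party.
\end{lemma}
\begin{proof}
Let $\cP_H$ be the set of pairs in $\cP$ with at least one party in $H$. For such a pair, let $\widetilde x_{wu}$ and $\widetilde y_{wu}$ be the two factors actually used in Step 3. If $w\in H$ and $u\notin H$, then $z_{wu}$ is random and independent of all earlier values. We may therefore draw $z_{wu}$ first and define $r_{wu}$ from it. The honest inputs to Step 4 add up to
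\begin{equation}\label{eq:sigma}
\sigma=\mathbf{1}_{A\in H}\cdot r+\sum_{(w,u)\in\cP_H}\widetilde x_{wu}\,\widetilde y_{wu}
+\sum_{w\notin H,\,u\in H}r_{wu}-\sum_{w\in H,\,u\notin H}z_{wu},
\end{equation}
where all sums range over pairs in $\cP$. The last two sums consist of values that the adversary chooses or sees.

\emph{Suppose that $B$ is corrupt.} Except with probability $2^{-\kappa}$, the vectors of $A$ are spanning. Since $H\in\cX$, there is then a vector $c\in\FF^{\cP}$, supported on pairs $(w,u)$ with $w\in H$, such that $\sum c_{wu}g_u=\tau$. Write $x=x^0+ac$, where $x^0$ is a random solution of $\sum x^0_{wu}g_u=0$. Fix $x^0$ and all other randomness, and let $(a,r)$ vary.

Before Step 4, the adversary sees only the seed, the values $x_{wu}=x^0_{wu}$ with $w\notin H$, and the random $z_{wu}$. So its choices do not depend on $(a,r)$. These choices determine every $\widetilde y_{wu}$, every $\widetilde x_{wu}$ with $w\notin H$, and every offset $\widetilde x_{wu}-x_{wu}$ with $w\in H$. By (\ref{eq:sigma}),
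\[
\sigma=\sigma^0+ab^*+r,\qquad\text{where } b^*=\sum_{(w,u)\in\cP,\ w\in H}c_{wu}\,\widetilde y_{wu}
\]
and $\sigma^0$ is the value of $\sigma$ for $a=r=0$. The simulator runs the honest parties with $a=r=0$, submits $b^*$, and receives $z=ab^*+r$. In Step 4 it gives the adversary $\sigma^0+z$. This simulation is perfect. If the adversary follows the protocol, then $b^*=\sum c_{wu}\ip{g_u}{\beta}=b$.

\emph{Suppose that $A$ is corrupt.} The vectors of $B$ are hiding, whatever seed it received. Since $H\in\cY$, there is $\psi\in\FF^t$ with $\ip{\tau}{\psi}=1$ and $\ip{g_u}{\psi}=0$ for all $u\notin H$. Write $\beta=\beta^0+b\psi$, where $\beta^0$ is a random solution of $\ip{\tau}{\beta^0}=0$. Fix $\beta^0$ and all other randomness, and let $b$ vary.

The adversary sees only the values $y_u=\ip{g_u}{\beta^0}$ with $u\notin H$ and the random $z_{wu}$. So its choices do not depend on $b$. They determine every $\widetilde x_{wu}$, every $\widetilde y_{wu}$ with $u\notin H$, every offset $\widetilde y_{wu}-y_u$ with $u\in H$, and the offset in Step 4. By (\ref{eq:sigma}), the output of $B$ is
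\[
a^*b+r^*,\qquad\text{where } a^*=\sum_{(w,u)\in\cP,\ u\in H}\widetilde x_{wu}\ip{g_u}{\psi}
\]
and $r^*$ is the output for $b=0$. The simulator runs the honest parties with $b=0$ and submits $(a^*,r^*)$. This simulation is perfect too. If the adversary follows the protocol, correctness for every $b$ gives $(a^*,r^*)=(a,r)$.
\end{proof}

\subsection{Hiding the Inputs from the Helpers}
When $A$ and $B$ are both honest, $t$ other parties might learn the inputs of $\Pi_1$. We therefore run it on random inputs and convert the result, as in \cite{Bea95}. See Figure~\ref{fig:mask}.

\begin{figure}[!h]
\begin{boxedminipage}{\textwidth}
\vspace{1mm}\textbf{Protocol $\Pi_2$.} $A$ holds $a,r\in\FF$ and $B$ holds $b\in\FF$.
\begin{enumerate}
\item Run $\Pi_1$ on random inputs $(a_0,r_0)$ and $b_0$. Let $z_0$ be the output of $B$.
\item (\emph{Conversion.}) $B$ sends $d=b-b_0$ privately to $A$. Then $A$ sends $f=a-a_0$ and $f'=r-r_0+a_0d$ privately to $B$, who outputs $z_0+fb+f'$.
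\end{enumerate}
\end{boxedminipage}
\caption{The protocol for semi-honest adversaries.}\label{fig:mask}
\end{figure}

Let $\OLE^+$ be the following functionality. If $A$ or $B$ is corrupt, it is OLE. If both are honest, the adversary learns nothing and chooses $\epsilon,e\in\FF$, and $B$ obtains $(a+\epsilon)b+r+e$.

\begin{lemma}\label{lem:mask}
$\Pi_2$ realizes $\OLE^+$ against a malicious adversary, and OLE against a semi-honest one, with the error of Lemma~\ref{lem:core}.
\end{lemma}
\begin{proof}
If exactly one of $A,B$ is corrupt, Lemma~\ref{lem:core} lets us replace Step 1 by an ideal OLE.

If $B$ is corrupt, the simulator knows $b_0$ and $z_0$, and $a_0$ is independent of the adversary's view. On receiving $d$, it submits $b^*=b_0+d$ and gets $z=ab^*+r$. It replies with a random $f$ and with $f'=z-z_0-fb^*$. The real messages have the same distribution, as one sees by substituting $r_0=z_0-a_0b_0$ and $a_0=a-f$.

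If $A$ is corrupt, the simulator knows $a_0$ and $r_0$, and $b_0$ is independent of the adversary's view. It sends a random $d$, receives $f,f'$, and submits $(a_0+f,\ r_0+f'-a_0d)$. Substituting $b_0=b-d$ shows that $B$ gets its real output.

If both are honest, the simulator runs Step 1 itself, since that step does not involve the inputs. In Step 2, the adversary learns nothing and adds offsets $e_d,e_f,e_{f'}$ to the three messages. Then $B$ outputs
\[
(a+e_f)b+r+\big[(z_0-a_0b_0-r_0)+a_0e_d+e_{f'}\big].
\]
The simulator knows $e_f$ and the bracketed term, and submits them as $\epsilon$ and $e$.

If the adversary follows the protocol, the submitted inputs are the true ones and $\epsilon=e=0$. This gives the semi-honest claim.
\end{proof}

This proves the first item of Theorem~\ref{thm:main}. For perfect security, take as advice any seed with spanning vectors, which exists already for $\kappa=1$.

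\subsection{The Final Protocol}
It remains to remove the offsets of $\OLE^+$. We check a random instance and then convert it with authenticated messages. Following \cite{CDFPW08}, the \emph{encoding} of $m\in\FF$ is the triple $(m,k,k^3+mk)$ for a random $k$. A triple of this form is \emph{valid}.

Adding a fixed nonzero $(e_1,e_2,e_3)$ to an encoding leaves it valid with probability at most $2/q$. Indeed, validity is a polynomial equation in $k$. It has degree exactly $2$ if $e_2\ne0$, since $3\neq0$ in $\FF$. It has degree exactly $1$ if $e_2=0\neq e_1$, and it has no solution otherwise.

\begin{figure}[!h]
\begin{boxedminipage}{\textwidth}
\vspace{1mm}\textbf{Protocol $\Pi_3$.} $A$ holds $a,r\in\FF$ and $B$ holds $b\in\FF$.
\begin{enumerate}
\item $A$ picks random $a_0,r_0,r_1,\rho,\lambda$, and $B$ picks a random $b_0$.
\item By two calls to $\OLE^+$, $B$ obtains $z_0=a_0b_0+r_0$ and $z_1=(\rho a_0)b_0+r_1$.
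\item $A$ sends $\rho$ privately to $B$. $A$ sets $s=r_1-\rho r_0$, and $B$ sets $s'=z_1-\rho z_0$.
\item By a third call, with inputs $(\lambda,-\lambda s)$ and $s'$, $B$ obtains $z_2=\lambda(s'-s)$.
\item Run the conversion step of $\Pi_2$, sending each of $d,f,f'$ in encoded form. If $A$ receives an invalid triple, it replies with two random triples.
\item If $z_2\neq0$ or $B$ receives an invalid triple, $B$ outputs $\bot$. Otherwise it outputs $z_0+fb+f'$.
\end{enumerate}
\end{boxedminipage}
\caption{The protocol for malicious adversaries.}\label{fig:final}
\end{figure}

\begin{lemma}\label{lem:final}
Given $\OLE^+$, protocol $\Pi_3$ (Figure~\ref{fig:final}) realizes OLE with abort, with error $O(1/q)$.
\end{lemma}
\begin{proof}
In an honest execution $s'=s$, and the output is $ab+r$.

\emph{Suppose that $B$ is corrupt.} Let $b_0,b_1,s'$ be its inputs to the three calls. Its view before the third call is independent of $a_0$, since $r_0$ and $r_1$ mask $z_0$ and $z_1$. We have
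\[
s=z_1-\rho z_0+\rho(b_0-b_1)a_0 .
\]
If $\rho(b_0-b_1)=0$, the simulator knows $s$ and samples $z_2$ exactly. Otherwise $s'\ne s$ except with probability $1/q$, and then $z_2$ is random and independent of $a_0$. In that case the simulator uses a random $z_2$. Up to error $1/q$, the view after Step 4 is thus independent of $a_0$. If the triple sent by $B$ is invalid, the simulator replies with random triples. Otherwise it simulates the conversion as in Lemma~\ref{lem:mask}.

\emph{Suppose that $A$ is corrupt.} The adversary receives nothing before Step 5. Its choices determine $\gamma,\gamma'$ such that $z_2=\gamma b_0+\gamma'$. Modify $B$ so that it tests whether $\gamma=\gamma'=0$ instead of whether $z_2=0$. This changes the outcome with probability at most $1/q$. The simulator can perform the modified test, and $b_0$ is independent of its result. It simulates the conversion as in Lemma~\ref{lem:mask}, and aborts if the test fails or $A$ sends an invalid triple.

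\emph{Suppose that both are honest.} The adversary receives nothing, so we may fix all its offsets in advance. Write $z_0=a_0b_0+r_0+E_0$ and $z_1=\rho a_0b_0+r_1+E_1$, where $E_0$ and $E_1$ depend only on $b_0$. Let $e_\rho$ be the offset added to $\rho$, and let $\epsilon,e$ be the offsets in the third call. Then
\[
s'-s=E_1-\rho E_0-e_\rho z_0,\qquad z_2=\lambda(s'-s)+\epsilon s'+e .
\]
The value $\rho$ is independent of $(E_0,E_1,z_0)$, and $\lambda$ is independent of $(E_0,s,s')$. Hence $\Pr[E_0\ne0\text{ and }z_2=0]\le2/q$.

If some encoding in Step 5 gets a nonzero offset, $B$ outputs $\bot$ except with probability $O(1/q)$. Here we also use that a random triple is valid with probability $1/q$. If no encoding gets an offset and $E_0=z_2=0$, then $B$ outputs $ab+r$. So the simulator runs Steps 1--4 itself, as they do not involve the inputs. It aborts if and only if $z_2\ne0$ or some encoding gets a nonzero offset.
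\end{proof}

We implement the three calls by $\Pi_2$, and the $O(n^2)$ OLE calls on the edges of $F$ by OT. The total error is $O(n^2)\cdot2^{-\kappa}$. Increasing $\kappa$ by $O(\log n)$ proves the second item of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:subset}]
Necessity holds because OT is one of the circuits. For sufficiency, Theorem~\ref{thm:main} gives OT, and hence a secure channel, between every two parties of $K$. Given these, every circuit has a polynomial-time protocol against any number of semi-honest parties \cite{GMW87}. It also has one with abort against any number of malicious parties \cite{IPS08}, and broadcast is not needed if the abort may be selective \cite{GL05}. A party that receives $\bot$ reports an abort to the others, and continues to serve as a helper.
\end{proof}

\section{General Computation in a Feasible Network}\label{sec:all}
We now prove Theorem~\ref{thm:all}. When all pairs are feasible, Definition~\ref{def:feasible} takes a simpler form.

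\begin{claim}\label{cl:all}
A network is $t$-feasible if and only if every set $H$ of at least $n-t$ parties is connected in $G$ and satisfies $|\Gamma_F[H]|\ge t+1$.
\end{claim}
\begin{proof}
The connectivity condition is (F1) for all pairs, so assume that it holds. Then $\cX$ consists of all sets of size at least $n-t$ that contain $A$ but not $B$, and symmetrically for $\cY$. If $|\Gamma_F[X]|\ge t+1$, then $\Gamma_F[X]$ meets every $Y\in\cY$ by counting. If $|H|\geq n-t$ and $|\Gamma_F[H]|\le t$, then $X=H$ and $Y=V\setminus\Gamma_F[H]$ violate (F2) for any $A\in X$ and $B\in Y$.
\end{proof}

Choose distinct nonzero elements $\alpha_u\in\FF$. In this section we use the vectors of Shamir's scheme \cite{Sha79}, namely $g_u=(1,\alpha_u,\ldots,\alpha_u^t)$ and $\tau=(1,0,\ldots,0)$ in $\FF^{t+1}$.

Each wire value is shared additively among all parties. An input is shared by letting its owner hold it while the others hold $0$. Linear gates are evaluated locally, and an output is delivered by a sum to its recipient. Multiplication gates are evaluated as in Figure~\ref{fig:mult}.

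\begin{figure}[!h]
\begin{boxedminipage}{\textwidth}
\vspace{1mm}\textbf{Multiplication.} Party $v$ holds $a_v,b_v$, where $a=\sum_va_v$ and $b=\sum_vb_v$.
\begin{enumerate}
\item Each $v$ picks a random $\beta_v\in\FF^{t+1}$ with first coordinate $b_v$. For each $u$, a sum delivers $y_u=\sum_v\ip{g_u}{\beta_v}$ to $u$.
\item For each $(w,u)\in\cP$, party $w$ picks random $x_{wu},r_{wu}$, and $u$ obtains $z_{wu}=x_{wu}y_u+r_{wu}$.
\item Each $w$ sets $\delta_w=\sum_ux_{wu}g_u-a_w\tau$. By $t+1$ sums, a fixed party learns $\delta=\sum_w\delta_w$ and sends it to everyone along a tree.
\item The new share of $v$ is $\sum_wz_{wv}-\sum_ur_{vu}-\ip{\delta}{\beta_v}$.
\end{enumerate}
\end{boxedminipage}
\caption{Multiplying two shared values.}\label{fig:mult}
\end{figure}

\paragraph{Correctness.}
Let $\beta=\sum_v\beta_v$. The new shares add up to
\[
\sum_{(w,u)\in\cP}x_{wu}\ip{g_u}{\beta}-\ip{\delta}{\beta}=a\ip{\tau}{\beta}=ab .
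\]

\paragraph{Complexity.}
A gate uses two OLE calls per edge of $F$, and $n+t+1$ sums of $O(|E|)$ field elements each. Distributing $\delta$ takes another $O(nt)$ elements.

\paragraph{Security.}
Let $Z$ be a semi-honest coalition with $|Z|\le t$, and let $H=V\setminus Z$. By Claim~\ref{cl:all}, $H$ is connected. By Lemma~\ref{lem:sum}, what $Z$ learns in one multiplication can be simulated from its own values and the following:
\begin{enumerate}
\item the values $\ip{g_u}{\sum_{v\in H}\beta_v}$ for $u\in Z$;
\item the vector $\sum_{w\in H}\delta_w$;
\item the values $z_{wu}$ with $w\in H$ and $u\in Z$.
\end{enumerate}
Condition on the entire execution before this gate and on the random tapes of $Z$. The first item consists of at most $t$ evaluations, at nonzero points, of a random polynomial of degree at most $t$ with a fixed constant term. It is therefore uniform. The second item depends only on the $x_{wu}$ with $w\in H$. It is uniform because $|\Gamma_F[H]|\ge t+1$, so that the vectors $g_u$ with $u\in\Gamma_F[H]$ span $\FF^{t+1}$. The third item is uniform given the first two, thanks to the pads $r_{wu}$.

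The simulator can thus use fresh random values at every multiplication gate. At an output gate with a corrupt recipient, $Z$ learns the sum of the honest shares. This equals the output minus the shares of $Z$, which are determined by its view. The simulation is perfect, and Theorem~\ref{thm:all} follows.

\appendix
\section{Necessity of Feasibility}\label{app:nec}
We prove the converse in Theorem~\ref{thm:main} by a reduction to two parties, as in \cite{HIK07,KRS16,NP18}. We use the fact that two parties with only a communication channel cannot realize OT with vanishing error against semi-honest adversaries \cite{CK91}.

\begin{claim}\label{cl:rect}
Let $Z\subseteq V$, and let $W$ be a union of components of $G\setminus Z$. In any protocol, the distribution of the view of $W$, given the view of $Z$ and the inputs of $W$, does not depend on the remaining inputs.
\end{claim}
\begin{proof}
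Fix a view $\omega$ of $Z$. It determines all messages and OT inputs of $Z$. Since $F\subseteq E$, no message or OT call connects $W$ with $W'=V\setminus(Z\cup W)$. Given the inputs and tapes of $Z$, the event that its view is $\omega$ is therefore the intersection of two events. One involves only the inputs and tapes of $W$, and the other only those of $W'$. As the tapes are independent, the conditional distribution of the tapes of $W$ depends only on $\omega$ and the inputs of $W$. Together, these determine the view of $W$.
\end{proof}

Consider an OT protocol from $A$ to $B$ with error $\varepsilon$.

\paragraph{Condition (F1).}
Suppose that a set $Z$ of at most $t$ other parties separates $A$ from $B$. Fix the input of $B$, and let the input of $A$ be $(0,0)$ or $(1,1)$. The two views of $Z$ are within distance $2\varepsilon$. By Claim~\ref{cl:rect}, so are the two outputs of $B$. Correctness then forces $\varepsilon\ge1/4$.

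\paragraph{Condition (F2).}
Suppose that $X\in\cX$ and $Y\in\cY$ are disjoint and no edge of $F$ joins them. The set $V\setminus X$ consists of a coalition of size at most $t$ that contains $B$, and of components that have no inputs. By Claim~\ref{cl:rect}, the view of $V\setminus X$ can be simulated with error $\varepsilon$ from the input and output of $B$. Similarly, the view of $V\setminus Y$ can be simulated from the input of $A$.

Let Alice run the parties of $X$, and let Bob run those of $Y$. Both run the parties of $W=V\setminus(X\cup Y)$, on tapes that Alice picks and sends to Bob. Alice forwards to Bob every message and OT output that passes from $X$ to $V\setminus X$, and Bob does the same for $Y$. Alice can evaluate any OT call between $X$ and $W$, since she knows the inputs of both sides, and Bob can do so for $Y$ and $W$. There is no call between $X$ and $Y$.

The view of Alice is that of $V\setminus Y$, and the view of Bob is that of $V\setminus X$. We obtain a two-party OT protocol with error $\varepsilon$, so $\varepsilon$ cannot tend to $0$.

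\section{Counting OT Channels}
We prove Corollary~\ref{cor:count}. By Corollary~\ref{cor:subset} and Claim~\ref{cl:all}, we need the least size of $F$ such that every two disjoint sets of $h$ parties are joined by an edge of $F$.

For the upper bound, let $p=3\ln(en/h)/h$. If $p\ge1$, take all pairs. Otherwise take each pair with probability $p$. The condition fails with probability at most $(en/h)^{2h}e^{-ph^2}\le1/e$. Moreover, $|F|\le pn^2$ with probability at least $1/2$. So some $F$ of this size satisfies the condition.

For the lower bound, let $s=\lfloor 4|F|/n\rfloor+1$. At least $n/2$ parties $v$ have $|\Gamma_F[\{v\}]|\le s$. If $s>n/2$, then $|F|=\Omega(n^2)$. Otherwise, let $H$ be a random set of $h$ parties. Each such $v$ lies outside $\Gamma_F[H]$ with probability at least $(1-2h/n)^s\ge e^{-4hs/n}$. Fewer than $h$ parties may lie outside $\Gamma_F[H]$, so $(n/2)e^{-4hs/n}<h$. This gives $s>\frac{n}{4h}\ln\frac{n}{2h}\ge8$, and hence $|F|\geq n(s-1)/4=\Omega\big(\frac{n^2}{h}\log\frac nh\big)$.

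\end{document}
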